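\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dif}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Assumption}

\begin{document}

\title{Quasi-stationary behavior for L\'evy processes in an interval,\\ without absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A L\'evy process killed when it leaves a bounded interval is known to converge exponentially fast to a quasi-stationary distribution when its transition probabilities are absolutely continuous.

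We remove this assumption. For an irreducible process, exponential convergence in total variation is equivalent to the presence of an absolutely continuous component, however small. The equivalence holds for every length of the interval if the process hits points, and for almost every length if the process is arbitrary. An example shows that exceptional lengths do exist. For processes that hit points, we also determine exactly when the conditioned law converges weakly.

Since the singular part of the law may persist forever, the proofs rely on hitting estimates rather than on smoothing.

\tableofcontents
\end{abstract}

\section{Introduction}

Let $X$ be a real L\'evy process started from a point $x$ of $D=(0,a)$, and let $\tau$ be the time at which it leaves $D$. This is, for instance, the time at which a dam empties or overflows, or at which an insurance reserve is ruined or reaches a target. Two questions describe the process before this time:
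\begin{itemize}
\item \textit{survival}: is $\PP_x(\tau>t)$ equivalent to a constant times an exponential?
\item \textit{Yaglom limit}: does the law of $X_t$ given $\tau>t$ converge, and how fast?
\end{itemize}

Bertoin \cite{Ber97} studied both questions for processes with jumps of one sign, by means of scale functions, and Lambert \cite{Lam00} built the process conditioned to stay in $D$. Kolb and Savov \cite{KS14} allowed jumps of both signs and obtained exponential convergence from the compactness of the killed semigroup. These works assume absolutely continuous transition probabilities. This excludes every compound Poisson process, with or without drift, as well as many processes with infinitely many jumps.

Later developments of scale functions \cite{NY,Yam22,SW26} keep the restriction on the sign of the jumps. General criteria for killed processes require the strong Feller property \cite{GNW24,BGNW26}, a positive eigenfunction \cite{BCOV}, or a Harnack-type inequality or a substitute for it \cite{CV23,Vel19,Tou22}. To our knowledge, it has remained open which L\'evy processes with a singular part satisfy their conclusions. In this work we answer this question for exponential convergence, up to a null set of lengths $a$ which cannot be removed.

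The difficulty is that the singular part cannot be neglected. Its total mass may vanish exponentially fast, but so does the survival probability. One has to exclude that survival is much easier from a few exceptional starting points than from the others.

We take our approach from the work of Cloez and Fritsch \cite{CF22} on the Crump--Young chemostat, which builds on \cite{CG20}. To compare the masses issued from two points, they let the process hit one point \emph{exactly} from the other and then restart it. The points that cannot be reached uniformly are treated by a decomposition of the path. Together with a Lyapunov bound and a small set, this gives exponential convergence. We carry out this scheme for all L\'evy processes that hit points.

Many L\'evy processes hit no point, and for them we replace the point by a shrinking window. A path whose range is smaller than $a-\varepsilon$ survives from a whole window of starting points, of length $\varepsilon$. For almost every $a$, imposing the margin $\varepsilon=1/t$ up to time $t$ loses only a constant factor with respect to the exponential rate. The window is hit with probability of order $1/t$, and the divergence of the harmonic series turns out to be enough.

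Some other ideas are borrowed. Renewal at a point is used as in \cite{BW18}. Our use of the differentiability of a monotone function is in the spirit of \cite{Str88}, and our concatenation argument in that of Kesten's pattern theorem \cite{Kes63}. The counterexample adapts the concentration mechanism known for nonlocal operators with a potential \cite{Cov13}.

\medskip

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:proof} proves the main one, Theorem~\ref{th:main}: we first reduce it to three properties, then establish the hitting estimates, and finally check the three properties. Sections~\ref{sec:cor}, \ref{sec:yaglom} and~\ref{sec:example} prove the other results. Elementary facts, two technical proofs and the quoted theorems are collected in three appendices.

\section{Main results}
\label{sec:main}

Throughout, $X$ is a real L\'evy process, not identically zero, with L\'evy measure $\Pi$ and characteristic exponent $\Psi$. It starts from $x$ under $\PP_x$, and $\PP=\PP_0$. We set
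\[
\tau:=\inf\{t\geq0:\ X_t\notin D\text{ or }X_{t-}\notin D\},\qquad T_y:=\inf\{t\geq0:\ X_t=y\}.
\]
By quasi-left-continuity, $\tau$ is almost surely the first exit time from $D$. The killed semigroup and its decay rate are
\[
M_tf(x):=\EE_x[f(X_t);\ \tau>t],\qquad \lambda:=-\lim_{t\to\infty}\frac1t\log\|M_t\1\|_\infty .
\]
By submultiplicativity, the limit exists and $\|M_t\1\|_\infty\geq e^{-\lambda t}$ for all $t$. A quasi-stationary distribution (QSD) is a probability measure $\pi$ on $D$ such that $\PP_\pi(X_t\in\cdot\mid\tau>t)=\pi$ for all $t$.

\begin{hypothesis}
\label{hyp:irr}
For every $x\in D$ and every non-empty open set $U\subset D$, there exists $t\geq0$ such that $M_t(x,U)>0$.
\end{hypothesis}

This implies $0<\lambda<\infty$ (Lemma~\ref{lem:access}). We say that $X$ is \emph{spread out in $D$} if $M_t(x,\cdot)$ has a non-zero absolutely continuous part for some $t>0$ and some $x\in D$. We say that $X$ \emph{hits points} if one of the following holds (see Theorem~\ref{th:KB}):
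\begin{itemize}
\item[(H1)] $X$ has bounded variation and its drift $\gamma$ is non-zero;
\item[(H2)] $X$ has unbounded variation and $\int_\RR\mathrm{Re}\,\frac{1}{1+\Psi(\xi)}\,\dif\xi<\infty$.
\end{itemize}
This class contains all non-monotone processes with jumps of one sign.

By \emph{exponential convergence} we mean that there exist a probability measure $\pi$ on $D$, a bounded function $h:D\to(0,\infty)$ and $C,\omega>0$ such that
\begin{equation}
\label{EC}
\sup_{x\in D}\ \sup_{\|f\|_\infty\leq1}\left|e^{\lambda t}M_tf(x)-h(x)\pi(f)\right|\leq Ce^{-\omega t},\qquad t\geq0.
\tag{EC}
\end{equation}
It implies that $\PP_x(\tau>t)\sim h(x)e^{-\lambda t}$, and that the conditioned law converges to $\pi$ in total variation at rate $\omega$.

\begin{theorem}
\label{th:main}
There is a Lebesgue-null set $\mathcal N\subset(0,\infty)$, depending only on the law of $X$, such that the following holds for every $a$ satisfying Assumption~\ref{hyp:irr}.
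\begin{enumerate}
\item If \eqref{EC} holds, then $X$ is spread out in $D$.
\item Conversely, assume that $X$ is spread out in $D$. If $X$ hits points, or if $a\notin\mathcal N$, then \eqref{EC} holds.
\end{enumerate}
Under \eqref{EC}, $\pi$ is the unique QSD and
\begin{equation}
\label{eq:pi}
\pi(\dif y)=\frac{h(a-y)\,\dif y}{\int_Dh}.
\end{equation}
\end{theorem}

The set $\mathcal N$ is defined in \eqref{eq:N}. It is empty when some $X_t$ is absolutely continuous, so the exponential convergence of \cite{KS14} is recovered. For long intervals, the assumptions can be read on the process without killing.

\begin{corollary}
\label{co:large}
Assume that $X$ is not monotone. If the law of $X_t$ is singular for every $t$, then \eqref{EC} fails for every $a$. Otherwise, \eqref{EC} holds for almost every sufficiently large $a$, and for every sufficiently large $a$ if $X$ hits points.
\end{corollary}

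A process that hits points may converge even though it is purely singular. We call $X$ \emph{lattice in $D$} if it has no Gaussian part and the restriction of $\Pi$ to $(-a,a)$ is carried by $\ell\ZZ$ for some $\ell>0$.

\begin{theorem}
\label{th:yaglom}
Assume that $X$ hits points and that Assumption~\ref{hyp:irr} holds.
\begin{enumerate}
\item If $X$ is lattice in $D$, then for no $x\in D$ does $\PP_x(X_t\in\cdot\mid\tau>t)$ converge weakly.
\item Otherwise, there exist a bounded function $h>0$ and a probability measure $\pi$ such that, for every bounded continuous $f$ on $D$,
\[
\lim_{t\to\infty}\ \sup_{x\in D}\left|e^{\lambda t}M_tf(x)-h(x)\pi(f)\right|=0 .
\]
The measure $\pi$ is the unique QSD and satisfies \eqref{eq:pi}.
\end{enumerate}
\end{theorem}

For processes that hit points, Assumption~\ref{hyp:irr} fails only when $\tau$ is bounded (Lemma~\ref{lem:irr}), so the classification is complete. Consider for example the risk process, with positive drift and compound Poisson claims, and take $a>\sqrt2$. With claims of size $1$ there is no Yaglom limit. With claims of sizes $1$ and $\sqrt2$ there is one, but not in total variation. If the law of the claims also has an absolutely continuous part on $(0,a)$, then \eqref{EC} holds.

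Our last result shows that $\mathcal N$ cannot be dropped from Theorem~\ref{th:main}.

\begin{theorem}
\label{th:example}
There is a symmetric compound Poisson process, whose L\'evy measure dominates a positive multiple of the Lebesgue measure on $(-1,1)$, with the following property. For $a=1$, the function $t\mapsto\int_D\PP_x(\tau>t)\,\dif x$ is not equivalent to $Ce^{-\beta t}$ for any $C,\beta>0$. In particular, Assumption~\ref{hyp:irr} holds, $X$ is spread out in $D$, and \eqref{EC} fails.
\end{theorem}

\begin{remark}
If $X$ neither hits points nor is spread out in $D$, Theorem~\ref{th:main} shows that \eqref{EC} fails. We do not decide whether the conditioned law can still converge weakly in that case.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

We write $\langle f,g\rangle=\int_Dfg\,\dif x$ and $K^c=D\setminus K$. The letters $c$ and $C$ denote positive constants that may change from line to line.

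The first item is immediate. The measure $\int_DM_t(x,\cdot)\,\dif x$ is dominated by the Lebesgue measure. Under \eqref{EC}, $\pi$ is therefore absolutely continuous, and so $M_t(x,\cdot)$ cannot be singular for large $t$. The last statement of the theorem follows from Lemma~\ref{lem:qsd}.

As in \cite{CF22}, we deduce the second item from three properties.
\begin{enumerate}
\item Lyapunov bound: there exist $\Delta>0$, $K=[\delta,a-\delta]$ with $0<\delta<a/4$, and $\theta$ with $0<\theta<r:=e^{-\lambda\Delta}$, such that $P:=M_\Delta$ and $Qf:=\1_{K^c}P(\1_{K^c}f)$ satisfy
\begin{equation}
\label{LB}
Q\1\leq\theta\qquad\text{and}\qquad\langle\1,Qf\rangle\leq\theta\langle\1,f\rangle\quad\text{for all }f\geq0 .
\tag{LB}
\end{equation}
\item Small set property: for every compact $K\subset D$ and every sufficiently large $t$, there exists $c>0$ such that
\begin{equation}
\label{SS}
M_t(x,\dif y)\geq c\,\1_K(y)\,\dif y\qquad\text{for all }x\in K.
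\tag{SS}
\end{equation}
\item Mass ratio inequality: with $K$ and $P$ as in \eqref{LB},
\begin{equation}
\label{MR}
\sup_{n\geq0}\ \frac{\sup_KP^n\1}{\inf_KP^n\1}<\infty .
\tag{MR}
\end{equation}
\end{enumerate}
The first two hold for every $a$ at which $X$ is irreducible and spread out. The third one is where the hitting estimates are needed.

\subsection{Sufficient conditions for the proof of Theorem~\ref{th:main}}

We first use \eqref{LB} to remove the time spent near the boundary at both ends of a path.

\begin{lemma}
\label{lem:trim}
Assume \eqref{LB}. Let $G_n$ be events depending on the path up to time $n\Delta$, with $G_0$ the sure event. Assume that, almost surely on $G_n$, the path shifted by $i\Delta$ belongs to $G_m$ whenever $i+m\leq n$. Set $\Gamma_nf(x):=\EE_x[f(X_{n\Delta});\ \tau>n\Delta,\ G_n]$. Then
\begin{align}
\Gamma_n\1&\leq\theta^n+\sum_{i+m+j=n}\theta^{j-1}A_i(\1_K\Gamma_m\1_K)&&\text{on }D,\label{eq:trim}\\
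\Gamma_n\1&\leq\sum_{m=0}^n\theta^{n-m-1}\Gamma_m\1_K&&\text{on }K,\label{eq:trimK}
\end{align}
where $A_i$ is a positive operator of norm at most $\theta^{i-1}$, both for the supremum norm and on $L^1(D)$.
\end{lemma}

\begin{proof}
Set $A_0:=I$ and $A_if:=Q^{i-1}(\1_{K^c}Pf)$ for $i\geq1$. Their norms are as stated, since $P$ is a contraction for both norms. The probability of surviving with $X_0,X_\Delta,\dots,X_{n\Delta}$ all outside $K$ is at most $\theta^n$. On the remaining event, let $i$ and $i+m$ be the first and last indices at which this sequence is in $K$. The piece of path between them belongs to $G_m$, and the last $j=n-i-m$ steps have conditional probability at most $\theta^{j-1}$. The Markov property gives \eqref{eq:trim}. If the process starts in $K$, only $i=0$ occurs, which gives \eqref{eq:trimK}.
\end{proof}

\begin{proposition}
\label{prop:suff}
Under Assumption~\ref{hyp:irr}, \eqref{LB}, \eqref{SS} and \eqref{MR} imply \eqref{EC}.
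\end{proposition}

\begin{proof}
We check the assumptions of Theorem~\ref{th:CV} for $P$. Conditions (E1) and (E4) follow from \eqref{SS}, and (E3) is \eqref{MR}. Fix $\theta<\theta_1<\theta_2<r$. With $A:=1/(\theta_1-\theta)$, the function $\varphi_1:=\1_K+A\1_{K^c}$ satisfies $P\varphi_1\leq\theta_1\varphi_1+A\1_K$.

To construct $\varphi_2$, we apply Lemma~\ref{lem:trim} with $\Gamma_n=P^n$. Since $\|P^n\1\|_\infty\geq r^n$ and $\theta<r$, \eqref{eq:trim} forces $\limsup_m(\sup_KP^m\1_K)^{1/m}\geq r$. By \eqref{MR}, $\limsup_n(\inf_KP^n\1)^{1/n}\geq r$. Let $G:=P/\theta_2$. By \eqref{eq:trimK}, $\theta G^n\1\leq\sum_{m=0}^nG^m\1_K$ on $K$. Hence there is $n\geq1$ such that $\sum_{m=1}^nG^m\1_K\geq n$ on $K$. The bounded function $\varphi:=\sum_{m=0}^{n-1}(n-m)G^m\1_K$ is at least $1$ on $K$, and
\[
G\varphi-\varphi=\sum_{m=1}^nG^m\1_K-n\1_K\geq0 .
\]
So (E2) holds with $\varphi_2:=\varphi/\|\varphi\|_\infty$.

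Since $\varphi_1$ is bounded, Theorem~\ref{th:CV} shows that $\theta_0^{-n}P^n$ converges geometrically, in operator norm, to $L:f\mapsto h\,\pi(f)$. Necessarily $\theta_0=r$. Each $M_s$ commutes with $P$, hence with $L$. Thus $M_sh=c_sh$ and $\pi M_s=c_s\pi$, where $s\mapsto c_s$ is multiplicative and non-increasing with $c_\Delta=r$. Therefore $c_s=e^{-\lambda s}$. For $t=n\Delta+s$ with $0\leq s<\Delta$,
\[
e^{\lambda t}M_t-L=(r^{-n}P^n-L)\,e^{\lambda s}M_s,
\]
which gives the bound in \eqref{EC}. Finally, $h(x)\geq M_t(x,K)\inf_Kh$ for every $t$, so $h>0$ by Assumption~\ref{hyp:irr}.
\end{proof}

\subsection{Additional notation}

For $t>0$, let $Z_t$ be a Lebesgue-null Borel set such that the law of $X_t$ under $\PP$, restricted to $\RR\setminus Z_t$, is absolutely continuous. Let $Z_0=\{0\}$. We call a time interval $[u,v]$ \emph{singular} if $X_v-X_u\in Z_{v-u}$, and \emph{regular} otherwise. For deterministic $u\leq u'\leq v'\leq v$,
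\begin{equation}
\label{eq:hered}
\text{almost surely, if $[u,v]$ is singular, then so is $[u',v']$.}
\end{equation}
Indeed, on the event that $[u',v']$ is regular, $X_v-X_u$ is the sum of a variable with an absolutely continuous law and of an independent one. It then avoids $Z_{v-u}$ almost surely.

With $\rho_t:=\sup_{s\leq t}X_s-\inf_{s\leq t}X_s$, we set
\[
S_tf(x):=\EE_x[f(X_t);\ \tau>t,\ [0,t]\text{ singular}],\qquad \sigma_t(b):=\PP(\rho_t<b,\ [0,t]\text{ singular}).
\]
By \eqref{eq:hered}, $\sigma_{t+s}(b)\leq\sigma_t(b)\sigma_s(b)$. Hence the limit
\[
\Lambda(b):=-\lim_{t\to\infty}\frac1t\log\sigma_t(b)\in[0,\infty]
\]
exists, and $\sigma_t(b)\geq e^{-\Lambda(b)t}$ for all $t>0$. The function $\Lambda$ is non-increasing, so it is differentiable at almost every point where it is finite. The following set is therefore null:
\begin{equation}
\label{eq:N}
\mathcal N:=\Big\{a>0:\ \Lambda(a)<\infty\ \text{ and }\ \limsup_{\varepsilon\downarrow0}\frac{\Lambda(a-\varepsilon)-\Lambda(a)}{\varepsilon}=\infty\Big\}.
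\end{equation}

\subsection{Bounds on the hitting of points and of windows}

We start with points. The following local estimate is proved in Appendix~\ref{app:local}. Replacing $X$ by $a-X$ if necessary, we assume that $\gamma>0$ in case (H1).

\begin{lemma}
\label{lem:local}
Assume that $X$ hits points. For every $\varepsilon>0$, there exists $\eta\in(0,\varepsilon)$ such that
\[
\PP\Big(T_y\leq\varepsilon,\ \sup_{s\leq T_y}|X_s|<\varepsilon\Big)\geq\frac18\qquad\text{for all }y\in(0,\eta).
\]
In case (H2), this also holds for $y\in(-\eta,0)$.
\end{lemma}

\begin{proposition}
\label{prop:hit}
Assume that $X$ hits points and that Assumption~\ref{hyp:irr} holds. For every compact $K\subset D$, there exist $t_0,c>0$ such that
\[
\PP_x(T_y\leq t_0,\ T_y<\tau)\geq c\qquad\text{for all }x,y\in K .
\]
\end{proposition}

\begin{proof}
Let $2\varepsilon$ be the distance from $K$ to $\RR\setminus D$, and let $\eta$ be given by Lemma~\ref{lem:local}. There is a finite family of non-empty open intervals of $D$ such that, for every $y\in K$, one of them is contained in $(y-\eta,y)$. By Lemma~\ref{lem:access}, the process started from $x\in K$ is alive and in this interval at a bounded deterministic time, with probability bounded from below. By Lemma~\ref{lem:local}, it then hits $y$ within time $\varepsilon$, without leaving $D$, with probability at least $1/8$.
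\end{proof}

We turn to windows. The next estimate will show that, if singular paths were the best way to survive, a uniformly distributed point could follow them at a cost of order $1/t$ only.

\begin{proposition}
\label{prop:window}
If $a\notin\mathcal N$ and $\Lambda(a)\leq\lambda<\infty$, then there exists $c>0$ such that
\[
\langle\1,S_t\1\rangle\geq\frac ct\,e^{-\lambda t}\qquad\text{for all sufficiently large }t.
\]
\end{proposition}

\begin{proof}
A given path, translated so as to start from $x$, survives up to time $t$ for $x$ in an interval of length $(a-\rho_t)^+$. Hence, for $0<\varepsilon<a$,
\[
\langle\1,S_t\1\rangle=\EE\big[(a-\rho_t)^+;\ [0,t]\text{ singular}\big]\geq\varepsilon\,\sigma_t(a-\varepsilon)\geq\varepsilon\,e^{-\Lambda(a-\varepsilon)t}.
\]
Since $a\notin\mathcal N$, we have $\Lambda(a-\varepsilon)\leq\lambda+C\varepsilon$ for small $\varepsilon$. We take $\varepsilon=1/t$.
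\end{proof}

\subsection{Proof of the sufficient conditions leading to Theorem~\ref{th:main}}

Assumption~\ref{hyp:irr} is in force. By Proposition~\ref{prop:suff}, the lemmas of this section complete the proof of Theorem~\ref{th:main}.

\subsubsection{Small set property}

\begin{lemma}
\label{lem:small}
If $X$ is spread out in $D$, then \eqref{SS} holds.
\end{lemma}

The proof is given in Appendix~\ref{app:small}. Two absolutely continuous steps produce a continuous density. Irreducibility is then used forwards for the starting point and backwards for the end point.

\subsubsection{Lyapunov bound}

\begin{lemma}
\label{lem:lyap}
If $X$ hits points or is spread out in $D$, then \eqref{LB} holds.
\end{lemma}

\begin{proof}
If $x$ and $y$ belong to $K^c=(0,\delta)\cup(a-\delta,a)$, then $y-x$ belongs to
\[
B_\delta:=\{z:\ |z|<\delta\ \text{ or }\ a-2\delta<|z|<a\}.
\]
So both inequalities in \eqref{LB} hold for any $\theta\geq\PP(X_\Delta\in B_\delta)$. This probability decreases to $\PP(X_\Delta=0)$ as $\delta\downarrow0$. It remains to find $\Delta$ such that $\PP(X_\Delta=0)<e^{-\lambda\Delta}$.

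If $X$ has a Gaussian part or if $\Pi$ is infinite, then $X_\Delta$ has no atom \cite[Theorem~27.4]{Sat99}. Otherwise, let $q:=\Pi(\RR)$. If the drift is non-zero, then $\PP(X_\Delta=0)\leq1-e^{-q\Delta}$, and any small $\Delta$ works.

If the drift is zero, then $\PP(X_\Delta=0)=1-q\Delta+O(\Delta^2)$, and it suffices to show that $\lambda<q$. In this case $X$ does not hit points, so it is spread out in $D$. Let $J\subset D$ be a compact interval of positive length, and let $t$ be large. For $x\in J$, the measure $M_t(x,\cdot)$ dominates both $e^{-qt}\delta_x$ and $c\1_J(y)\,\dif y$, by \eqref{SS}. These two measures are mutually singular, so $M_t\1_J\geq(e^{-qt}+c|J|)\1_J$. Iterating gives $\lambda<q$.
\end{proof}

\subsubsection{Mass ratio inequality}

\begin{lemma}
\label{lem:ratio1}
If $X$ hits points, then for every compact $K\subset D$ there exists $c>0$ such that $\PP_x(\tau>t)\geq c\,\PP_y(\tau>t)$ for all $x,y\in K$ and $t\geq0$. In particular, \eqref{MR} holds.
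\end{lemma}

\begin{proof}
Survival probabilities are non-increasing in time. The strong Markov property thus gives $\PP_x(\tau>t)\geq\PP_x(T_y<\tau)\,\PP_y(\tau>t)$, and we apply Proposition~\ref{prop:hit}.
\end{proof}

In the rest of this section, $X$ is spread out in $D$ and $a\notin\mathcal N$. We fix $\Delta$, $K$ and $\theta$ as in \eqref{LB}. By \eqref{SS}, we can fix $N\geq1$ and $c_0>0$ such that
\begin{equation}
\label{eq:conn}
P^N(x,\dif y)\geq c_0\1_K(y)\,\dif y\qquad\text{for all }x\in K.
\end{equation}
We first show that singular paths are exponentially negligible.

\begin{lemma}
\label{lem:gap}
We have $\Lambda(a)>\lambda$.
\end{lemma}

\begin{proof}
Suppose not. By Proposition~\ref{prop:window}, $\sum_nr^{-n}\langle\1,S_{n\Delta}\1\rangle=\infty$. By \eqref{eq:hered}, Lemma~\ref{lem:trim} applies to $\Gamma_n=S_{n\Delta}$. Integrating \eqref{eq:trim} and using $\theta<r$, we obtain
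\[
\sum_nr^{-n}s_n=\infty,\qquad\text{where }s_n:=\langle\1_K,S_{n\Delta}\1_K\rangle .
\]
The series also diverges along some residue class modulo $N$. So there are a finite set $J$ of positive integers, all congruent modulo $N$, and a number $r'>r$, such that
\begin{equation}
\label{eq:one}
\sum_{n\in J}c_0\,s_n\,(r')^{-(n+N)}\geq1 .
\end{equation}

We now count time in units of $\Delta$. For a word $w=(n_1,\dots,n_k)\in J^k$, set $t_0:=0$, $t_i:=t_{i-1}+n_i+N$ and $|w|:=t_k$. Let $E_w$ be the event that the process survives up to time $|w|$ and that, for each $i$,
\[
[t_{i-1},t_{i-1}+n_i]\text{ is singular}\qquad\text{and}\qquad[t_{i-1}+n_i,t_i]\text{ is regular}.
\]
Since $Z_{N\Delta}$ is Lebesgue-null, \eqref{eq:conn} remains true when $P^N$ is restricted to regular increments. The Markov property then gives
\[
\int_K\PP_x(E_w)\,\dif x\geq|K|\prod_{i=1}^kc_0\,s_{n_i}.
\]

Let $w\neq w'$ with $|w|=|w'|$, and let $i$ be the first index at which they differ, say $n_i<n_i'$. Then $n_i+N\leq n'_i$. So the $i$-th regular interval of $w$ lies inside the $i$-th singular interval of $w'$. By \eqref{eq:hered}, $E_w$ and $E_{w'}$ are almost surely disjoint. Summing over all words and using \eqref{eq:one}, we find
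\[
\sum_{n\geq1}(r')^{-n}\langle\1_K,P^n\1\rangle\geq|K|\sum_{k\geq1}\Big(\sum_{n\in J}c_0\,s_n\,(r')^{-(n+N)}\Big)^k=\infty .
\]
This is impossible, because $\|P^n\1\|_\infty^{1/n}\to r<r'$.
\end{proof}

\begin{lemma}
\label{lem:ratio2}
Inequality \eqref{MR} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gap}, we can choose $\max\{\theta,e^{-\Lambda(a)\Delta}\}<\theta_1<\theta_2<\theta_3<r$, and then $n_0\geq 1$ such that $\sigma_{n_0\Delta}(a)<\theta_1^{n_0}$. Let $p$ be the density of the absolutely continuous part of $X_{n_0\Delta}$ under $\PP$. Choose $L$ so large that $\sigma_{n_0\Delta}(a)+\int(p-L)^+\leq\theta_1^{n_0}$. Then, for bounded $f\geq0$,
\[
P^{n_0}f\leq L\langle\1,f\rangle+\theta_1^{n_0}\|f\|_\infty .
\]
By iteration,
\[
\|P^n\1\|_\infty\leq C\theta_1^n+C\sum_{j=0}^n\theta_1^{n-j}\langle\1,P^j\1\rangle.
\]
Let $k_m:=\langle\1_K,P^m\1_K\rangle$. We bound $\langle\1,P^j\1\rangle$ by integrating \eqref{eq:trim}. As $k_0>0$, this gives
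\begin{equation}
\label{eq:upper}
\|P^n\1\|_\infty\leq C\sum_{m=0}^n\theta_2^{\,n-m}k_m .
\end{equation}
In particular $\limsup_mk_m^{1/m}\geq r$, so there is $j$ with $c_0k_j\geq\theta_3^{\,j+N}$. Set $l:=j+N$. By \eqref{eq:conn},
\[
k_{m+l}\geq c_0k_mk_j\geq\theta_3^{\,l}k_m\qquad\text{and}\qquad\inf_KP^{N+m}\1\geq c_0k_m\qquad\text{for all }m.
\]
For $m\leq n$, take $i:=\lceil(n-m)/l\rceil$. Since $P^n\1$ is non-increasing in $n$,
\[
\inf_KP^n\1\geq\inf_KP^{N+m+il}\1\geq c_0k_{m+il}\geq c_0\,\theta_3^{\,n-m+l}k_m .
\]
Inserting this bound in \eqref{eq:upper} and summing the geometric series of ratio $\theta_2/\theta_3$, we get $\|P^n\1\|_\infty\leq C\inf_KP^n\1$.
\end{proof}

\section{Proof of Corollary~\ref{co:large}}
\label{sec:cor}

If every $X_t$ is singular, then $X$ is spread out in no interval. The proof of the first item of Theorem~\ref{th:main}, which does not use Assumption~\ref{hyp:irr}, shows that \eqref{EC} fails.

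Otherwise, for some $t$ and $b$, the measure $\PP(X_t\in\cdot,\ \sup_{s\leq t}|X_s|<b)$ dominates a non-zero bounded density. Its convolution square is continuous. Taking further convolution powers, and increasing $t$ and $b$ accordingly, we may assume that this density is positive on an interval $J$ of any prescribed length. In particular, $X$ is spread out in $D$ for large $a$. It remains to check Assumption~\ref{hyp:irr} for large $a$.

If $X$ does not have jumps of both signs, then it hits points and Lemma~\ref{lem:irr} applies. Otherwise, pick $u,v>0$ with $u$ and $-v$ in the support of $\Pi$. Take $J$ longer than $u+v$, and $a>2(b+u+v)$. We use accessibility as defined in Appendix~\ref{app:simple}. From any $x\in D$, steps $+u$ or $-v$ lead to a point $x'$ within distance $\max\{u,v\}$ of $a/2$. Every point of $x'+J$ is accessible from $x'$. Every point of $D$ is then reached from $x'+J$ by steps $+u$ or by steps $-v$.

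\section{Proof of Theorem~\ref{th:yaglom}}
\label{sec:yaglom}

If $X$ is lattice in $D$, then it is a compound Poisson process plus a drift $\gamma\neq0$. The conditioned law at time $t$ is carried by $x+\gamma t+\ell\ZZ$. Along the times $n\ell/|\gamma|$ and $(n+\frac12)\ell/|\gamma|$, it is thus carried by two disjoint closed sets, and it cannot converge.

From now on, $X$ is not lattice in $D$. We take $\Delta$, $K$ and $\theta$ from Lemma~\ref{lem:lyap} and set $o:=a/2$.

\paragraph{Avoiding the point $o$.} We show that there exists $\lambda^*>\lambda$ such that
\begin{equation}
\label{eq:taboo}
\sup_{x\in D}\PP_x(\tau\wedge T_o>t)\leq Ce^{-\lambda^*t}.
\end{equation}
For $0<\beta<\lambda$, the function $U(x):=\int_0^\infty e^{\beta t}\PP_x(\tau>t)\,\dif t$ is finite, and the strong Markov property gives $U(x)\geq\EE_x[e^{\beta T_o};T_o<\tau]\,U(o)$. By Lemma~\ref{lem:ratio1}, $U\leq CU(o)$ on $K$, with $C$ independent of $\beta$. Letting $\beta\uparrow\lambda$ yields
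\[
\sup_{x\in K}\EE_x[e^{\lambda T_o};\ T_o<\tau]<\infty.
\]
Define $\Gamma_n$ as in Lemma~\ref{lem:trim}, with $G_n=\{T_o>n\Delta\}$ for $n\geq1$, so that $\Gamma_n=\Gamma_1^n$. By Proposition~\ref{prop:hit},
\[
c\,r^{-n}\Gamma_n\1_K(x)\leq\EE_x[e^{\lambda T_o};\ n\Delta\leq T_o\leq n\Delta+t_0,\ T_o<\tau].
\]
Hence $\sum_nr^{-n}\Gamma_n\1_K$ is bounded on $K$. By \eqref{eq:trim}, $w:=\sum_nr^{-n}\Gamma_n\1$ is bounded on $D$. Since $w\geq1$ and $r^{-1}\Gamma_1w=w-1\leq(1-\|w\|_\infty^{-1})w$, we obtain \eqref{eq:taboo}.

\paragraph{The renewal equation.} If $X$ has a Gaussian part or $\Pi$ is infinite, let $T:=\inf\{t\geq1:X_t=o\}$. Otherwise, let $T:=\inf\{t>0:X_t=o\}$, which is positive because the drift is non-zero. Set
\[
F(\dif t):=\PP_o(T\in\dif t,\ T<\tau),\qquad z_f(t):=\EE_o[f(X_t);\ t<\tau\wedge T],\qquad u_f(t):=M_tf(o).
\]
By \eqref{eq:taboo} and the Markov property at time $1$, $\PP_o(\tau\wedge T>t)\leq Ce^{-\lambda^*t}$. The strong Markov property gives $u_f=z_f+F*u_f$ and
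\begin{equation}
\label{eq:fromx}
M_tf(x)=\EE_x[f(X_t);\ t<\tau\wedge T_o]+\EE_x[u_f(t-T_o);\ T_o\leq t,\ T_o<\tau].
\end{equation}

The function $\widehat F(\beta):=\int e^{\beta t}F(\dif t)$ is finite and continuous for $\beta<\lambda^*$. For such $\beta$, the integral $\int e^{\beta t}u_{\1}(t)\,\dif t$ is finite if and only if $\widehat F(\beta)<1$. It is finite for $\beta<\lambda$, so $\widehat F(\lambda)\leq1$. If $\widehat F(\lambda)<1$, it would be finite for some $\beta\in(\lambda,\lambda^*)$. As $u_{\1}$ is monotone, we would get $u_{\1}(t)\leq Ce^{-\beta t}$, and then $\|M_t\1\|_\infty\leq Ce^{-\beta t}$ by \eqref{eq:taboo} and \eqref{eq:fromx}. This contradicts the definition of $\lambda$. Thus $e^{\lambda t}F(\dif t)$ is a probability measure, and it has a finite mean $m$.

\paragraph{The measure $F$ is not arithmetic.} If $X$ has a Gaussian part or $\Pi$ is infinite, then $X_t$ has no atom for $t>0$, and neither has $F$.

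In the remaining case, suppose that $F$ is carried by $p\ZZ$ for some $p>0$. Under $\PP_o$, all visits to $o$ before $\tau$ then occur at times in $p\ZZ$. Let $y\in D$. By Proposition~\ref{prop:hit}, the process can go from $o$ to $y$ and back before $\tau$. The durations of the two trips are independent and their sum lies in $p\ZZ$, so each of them is constant modulo $p$. Hence, under $\PP_y$, all visits to $o$ before $\tau$ occur at times in a single class $\phi(y)+p\ZZ$.

Considering paths with no jump on $[0,t]$, we get $\phi(y)=t+\phi(y+\gamma t)$ modulo $p$ whenever $y$ and $y+\gamma t$ are in $D$. Therefore $\phi(y)=(o-y)/\gamma$ modulo $p$. By the Markov property at time $t$, it follows that $X_t-y-\gamma t\in\gamma p\ZZ$, $\PP_y$-almost surely on $\{\tau>t\}$. Taking $t$ small and paths with exactly one jump, and varying $y$, we see that the restriction of $\Pi$ to $(-a,a)$ is carried by $\gamma p\ZZ$. So $X$ is lattice in $D$, a contradiction.

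\paragraph{Conclusion.} Let $f$ be bounded and continuous. The function $t\mapsto e^{\lambda t}z_f(t)$ is right-continuous and decays exponentially, so it is directly Riemann integrable. The key renewal theorem \cite[Chapter~V]{Asm03} gives
\[
e^{\lambda t}u_f(t)\longrightarrow\nu(f):=\frac1m\int_0^\infty e^{\lambda s}z_f(s)\,\dif s .
\]
By \eqref{eq:taboo} and \eqref{eq:fromx}, $e^{\lambda t}M_tf$ converges uniformly to $h\,\pi(f)$, where
\[
\pi:=\nu/\nu(\1),\qquad h(x):=\nu(\1)\,\EE_x[e^{\lambda T_o};\ T_o<\tau].
\]
The function $h$ is bounded by \eqref{eq:taboo} and positive by Proposition~\ref{prop:hit}. Lemma~\ref{lem:qsd} ends the proof.

\section{Proof of Theorem~\ref{th:example}}
\label{sec:example}

We construct atomic jumps for which the best survival rates are available only from very small sets of starting points. We then add absolutely continuous jumps at a low rate.

\paragraph{The process.} Let $w_n:=2^{-n}$ for $n\geq1$. Let $\mathcal T_0$ be the tree reduced to its root. The weighted tree $\mathcal T_n$ is made of two copies of $\mathcal T_{n-1}$ whose roots are joined by an edge of weight $w_n$, and it is rooted at one end of this edge. Let $\mu_n$ be the largest eigenvalue of its weighted adjacency matrix. By the Perron--Frobenius theorem, $(\mu_n)$ is strictly increasing. Its limit $\mu$ is at most $\sum_nw_n=1$. Choose positive numbers $\varepsilon_n$, $n\geq1$, such that
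\[
\varepsilon_{n+1}<\varepsilon_n/2\qquad\text{and}\qquad\varepsilon_n\leq4^{-n}(\mu-\mu_n).
\]
Let $X$ be the compound Poisson process with L\'evy measure
\[
\Pi(\dif z):=\sum_{n\geq1}w_n\big(\delta_{1-\varepsilon_n}+\delta_{-1+\varepsilon_n}\big)(\dif z)+\kappa\,\1_{(-1,1)}(z)\,\dif z,
\]
where $\kappa>0$ is chosen below. Its total jump rate is $q:=2+2\kappa$.

Take $D=(0,1)$ and let $d(x):=\min\{x,1-x\}$. One of the two jumps $\pm(1-\varepsilon_n)$ keeps $x$ in $D$ if $d(x)<\varepsilon_n$, and neither does otherwise. We denote the resulting point by $\iota_n(x)$. The map $\iota_n$ is a measure-preserving involution of $\{d<\varepsilon_n\}$ with no fixed point, and $d(\iota_n(x))=\varepsilon_n-d(x)$. The generator of $(M_t)$ is the bounded operator
\[
f\mapsto Af+\kappa\langle\1,f\rangle\1-qf,\qquad Af(x):=\sum_{n:\ d(x)<\varepsilon_n}w_nf(\iota_n(x)).
\]

\paragraph{The graph of the atomic jumps.} Join $x$ to $\iota_n(x)$ by an edge of weight $w_n$. The \emph{level} of $x$ is the number $l(x)$ of indices $n$ such that $d(x)<\varepsilon_n$. The edges at $x$ have indices $1,\dots,l(x)$, and we call the last one the \emph{top edge} of $x$.

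If $n<l(x)$, then $\varepsilon_{n+1}<\varepsilon_n-d(x)<\varepsilon_n$. So $\iota_n(x)$ has level exactly $n$, and its top edge leads back to $x$. By induction, if $l(x)\geq1$, the points whose chain of top edges climbs through increasing levels to $x$ form, together with $x$, a copy of $\mathcal T_{l(x)-1}$ rooted at $x$.

The top edge of $x$ leads to a point of level at least $l(x)$. Following top edges, either the level increases forever, or we meet two points of the same level $n$ joined by their top edges. In the second case, the component of $x$ is a copy of $\mathcal T_n$. Let $E_n$ be the set of such points, and let $E_0:=\{d\geq\varepsilon_1\}$. For $n\geq1$, the set $E_n$ contains $\{\varepsilon_{n+1}<d<\varepsilon_n-\varepsilon_{n+1}\}$, so $|E_n|>0$.

A point outside $E_0\cup\dots\cup E_{n-1}$ is joined to $\{d<\varepsilon_n\}$ by a chain of edges whose indices are increasing and smaller than $n$. There are $2^{n-1}$ such sequences of indices, hence
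\[
|D\setminus(E_0\cup\dots\cup E_{n-1})|\leq2^n\varepsilon_n\leq2^{-n}(\mu-\mu_n).
\]
In particular, the sets $E_n$ cover almost all of $D$, and $|E_n|\leq2^{-n}(\mu-\mu_n)$ for $n\geq1$.

\paragraph{The survival probability.} The components in $E_n$ have $2^n$ vertices, and the maps $\iota_k$ preserve the Lebesgue measure. Averaging over components and using the symmetry of the adjacency matrix, we obtain
\[
2^{-n}|E_n|\,e^{\mu_nt}\leq\langle\1_{E_n},e^{tA}\1\rangle\leq|E_n|\,e^{\mu_nt}.
\]
The upper bound gives
\[
I:=\int_0^\infty e^{-\mu t}\langle\1,e^{tA}\1\rangle\,\dif t\leq\frac1\mu+\sum_{n\geq1}2^{-n}<\infty .
\]
We choose $\kappa<1/I$. Decomposing according to the number of absolutely continuous jumps,
\begin{equation}
\label{eq:finite}
\int_0^\infty e^{(q-\mu)t}\langle\1,M_t\1\rangle\,\dif t=\sum_{k\geq0}\kappa^kI^{k+1}<\infty .
\end{equation}
The lower bound gives $\langle\1,M_t\1\rangle\geq2^{-n}|E_n|e^{-(q-\mu_n)t}$ for every $n$. If $\langle\1,M_t\1\rangle\sim Ce^{-\beta t}$, this forces $\beta\leq q-\mu$, whereas \eqref{eq:finite} forces $\beta>q-\mu$. The theorem follows.

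\appendix

\section{Elementary results on the killed process}
\label{app:simple}

The event $\{\tau>t\}$ is $\{0<\inf_{s\leq t}X_s\leq\sup_{s\leq t}X_s<a\}$. For a fixed path, this is an open condition on the starting point. By Fatou's lemma, $x\mapsto M_t(x,U)$ is therefore lower semicontinuous for every open set $U$.

The process $(X_t-X_{(t-s)-})_{s\leq t}$ has the law of $(X_s)_{s\leq t}$ under $\PP$. With $\check f(y):=f(a-y)$, the change of variable $y=a-x-X_t$ gives
\begin{equation}
\label{eq:dual}
\langle f,M_tg\rangle=\langle\check g,M_t\check f\rangle .
\end{equation}

We call $y\in D$ \emph{accessible} from $x$ if each neighborhood $U$ of $y$ satisfies $M_t(x,U)>0$ for some $t$. This relation is transitive, by lower semicontinuity. By right-continuity of the paths, it holds when $\PP_x(T_y<\tau)>0$.

It also holds when $y-x$ is a non-zero point of the support of $\Pi$. Indeed, the jumps close to $y-x$ form a compound Poisson process, independent of the rest of $X$. Over a short time, with positive probability, it jumps exactly once while the rest stays small.

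\begin{lemma}
\label{lem:access}
Let Assumption~\ref{hyp:irr} hold. For $K\subset D$ compact and $U\subset D$ open and non-empty, there exist $c>0$ and a finite set $\mathcal S\subset(0,\infty)$ such that $\max_{s\in\mathcal S}M_s(x,U)\geq c$ for all $x\in K$. Moreover, $0<\lambda<\infty$.
\end{lemma}

\begin{proof}
Applying the assumption to $U\setminus\{x\}$ gives $s>0$ with $M_s(x,U)>0$. Lower semicontinuity and compactness give the first claim. Taking for $K$ an interval and for $U$ its interior, we get $\PP_x(\tau>n\min\mathcal S)\geq c^n$ on $K$, so $\lambda<\infty$. Finally, $\|M_t\1\|_\infty\leq\PP(|X_t|<a)<1$ for some $t$, so $\lambda>0$.
\end{proof}

\begin{lemma}
\label{lem:irr}
Assumption~\ref{hyp:irr} holds in case (H2). In case (H1) with $\gamma>0$, it holds if $\Pi((-a,0))>0$, and otherwise $\tau\leq a/\gamma$.
\end{lemma}

\begin{proof}
Iterating Lemma~\ref{lem:local} shows that every $y>x$ in $D$ is accessible from $x$, and every $y\in D$ in case (H2). In case (H1), let $-z\in(-a,0)$ be in the support of $\Pi$, and let $0<y<a-z$. Steps $-z$ lead from $x$ to a point of $(0,z]$. From there, $z+y$ is accessible, and then so is $y$. As $y$ can be arbitrarily small, all of $D$ is accessible. If $\Pi((-a,0))=0$, then $X$ increases at speed at least $\gamma$ before $\tau$.
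\end{proof}

\begin{lemma}
\label{lem:qsd}
Assume that $e^{\lambda t}M_tf\to h\,\pi(f)$ uniformly for every bounded continuous $f$, where $h>0$ and $\pi$ is a probability measure on $D$. Then \eqref{eq:pi} holds and $\pi$ is the unique QSD.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, $\langle\1,M_tf\rangle=\langle\check f,M_t\1\rangle$. Multiplying by $e^{\lambda t}$ and letting $t\to\infty$ gives \eqref{eq:pi}. Since $h=\lim_te^{\lambda t}M_t\1$, we have $M_sh=e^{-\lambda s}h$. Then \eqref{eq:dual} gives $\pi M_s=e^{-\lambda s}\pi$. If $\pi'$ is a QSD, then $\pi'(f)=\pi'(M_tf)/\pi'(M_t\1)\to\pi(f)$.
\end{proof}

\section{Proof of technical lemmas}

\subsection{Proof of Lemma~\ref{lem:local}}
\label{app:local}

Choose $s\in(0,\varepsilon]$ such that $\PP(\sup_{u\leq s}|X_u|\geq\varepsilon)\leq1/8$. It suffices to show that $\PP(T_y\leq s)\geq1/4$ for small $y$ of the appropriate sign. In case (H2), this follows from Theorem~\ref{th:KB}.

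In case (H1), $V_t:=\sum_{u\leq t}|X_u-X_{u-}|$ is a subordinator without drift, so $V_t/t\to0$ in probability as $t\to0$. Let $y>0$ and $t:=2y/\gamma$. If $V_t<y$, then $X_t>y$. Each level $z\in(0,y)$ is then either hit or jumped over before time $t$, and the levels jumped over have total length at most $V_t$. Hence
\[
\frac1y\int_0^y\PP(T_z>t)\,\dif z\leq\EE\big[\min\{V_t/y,1\}\big]\xrightarrow[y\to0]{}0 .
\]
For small $y$, the set of $z\in(0,y)$ such that $\PP(T_z\leq t)\geq1/2$ therefore has measure larger than $y/2$. It contains some $z$ together with $y-z$. By the strong Markov property, $\PP(T_y\leq2t)\geq1/4$. \qed

\subsection{Proof of Lemma~\ref{lem:small}}
\label{app:small}

\paragraph{A local lower bound.} Let $M_{t_1}(x_0,\cdot)$ have an absolutely continuous part. This remains true if we only keep the paths that stay at distance more than $\varepsilon$ from the boundary, for some small $\varepsilon>0$. By translation, there is a non-zero bounded function $f\geq0$, with compact support, such that
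\[
M_{t_1}(x,\dif y)\geq f(y-x)\,\dif y\qquad\text{for }|x-x_0|<\varepsilon .
\]
Let $z_0$ be in the support of the measure $f(z)\,\dif z$, and let $y_0:=x_0+z_0\in D$. By Assumption~\ref{hyp:irr}, there exist $s\geq0$ and $\varepsilon'\in(0,\varepsilon/2)$ such that the event
\[
G:=\big\{y_0+X_u\in(\varepsilon',a-\varepsilon')\text{ for all }u\leq s,\ \ |y_0+X_s-x_0|<\varepsilon/2\big\}
\]
has positive probability under $\PP$. Let $m:=\PP(X_s\in\cdot,\,G)$, and let $f_1$ be the restriction of $f$ to $\{|z-z_0|<\varepsilon'/2\}$. Performing the three steps in succession, we get
\[
M_{2t_1+s}(x,\dif y)\geq(f_1*m*f)(y-x)\,\dif y\qquad\text{for }|x-x_0|<\varepsilon'/2 .
\]
The function $f_1*m*f$ is continuous and non-zero. So there are $t_2>0$ and non-empty open intervals $U,V\subset D$ such that $M_{t_2}(x,\dif y)\geq c\,\1_U(x)\1_V(y)\,\dif y$.

\paragraph{All large times.} By \eqref{eq:dual}, for every open set $O\subset D$,
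\begin{equation}
\label{eq:back}
\int_OM_s(x,\dif y)\,\dif x=M_s(a-y,a-O)\,\dif y .
\end{equation}
Take $O=V$. By Assumption~\ref{hyp:irr} and lower semicontinuity, for some $s$ the density on the right is bounded from below on an open interval $W\subset U$. Hence $M_{t_3}(x,\dif y)\geq c\,\1_W(x)\1_W(y)\,\dif y$ with $t_3:=t_2+s$.

Let $W'$ be the open middle third of $W$. For $u$ in some interval $[0,u_0]$ with $u_0>0$, we have $M_u(x,W)\geq1/2$ on $W'$. Thus
\begin{equation}
\label{eq:loop}
M_t(x,\dif y)\geq c_t\,\1_{W'}(x)\1_{W'}(y)\,\dif y\qquad\text{for some }c_t>0
\end{equation}
whenever $t\in[t_3,t_3+u_0]$. The set of times satisfying \eqref{eq:loop} is stable under addition, so it contains a half-line $[t_4,\infty)$.

\paragraph{All points of $K$.} We apply Lemma~\ref{lem:access} to $(K,W')$ and to $(a-K,a-W')$, which gives finite sets $\mathcal S$ and $\mathcal S'$. Let $t\geq t_4+\max\mathcal S+\max\mathcal S'$. For $s\in\mathcal S$ and $s'\in\mathcal S'$, \eqref{eq:back} and \eqref{eq:loop} give
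\[
M_t(x,\dif y)\geq c_{t-s-s'}\,M_s(x,W')\,M_{s'}(a-y,a-W')\,\dif y .
\]
Taking the maximum over the finitely many pairs $(s,s')$ proves \eqref{SS}. \qed

\section{Theorems of \cite{Kes69,Bre71} and \cite{CV23}}

\begin{theorem}[Kesten \cite{Kes69}, Bretagnolle \cite{Bre71}; see also {\cite[Section~43]{Sat99}}]
\label{th:KB}
Let $X$ be a real L\'evy process which is not compound Poisson. Then $\PP(T_y<\infty)>0$ for some $y\neq0$ if and only if (H1) or (H2) holds. In case (H2), $\EE[e^{-T_y}]\to1$ as $y\to0$.
\end{theorem}

\begin{theorem}[Champagnat and Villemonais {\cite[Section~2]{CV23}}]
\label{th:CV}
Let $P$ be a sub-Markov kernel on a measurable space $D$, and let $K\subset D$ be measurable. Assume the following.
\begin{itemize}
\item[(E1)] There exist $n_1\geq1$, $c_1>0$ and a probability measure $\nu$ on $K$ such that $P^{n_1}(x,\cdot)\geq c_1\nu$ for all $x\in K$.
\item[(E2)] There exist $0<\theta_1<\theta_2$, $c_2>0$, and functions $\varphi_1\geq1$ and $0\leq\varphi_2\leq1$, with $\sup_K\varphi_1<\infty$ and $\inf_K\varphi_2>0$, such that $P\varphi_1\leq\theta_1\varphi_1+c_2\1_K$ and $P\varphi_2\geq\theta_2\varphi_2$.
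\item[(E3)] $\sup_n\big(\sup_KP^n\1/\inf_KP^n\1\big)<\infty$.
\item[(E4)] For every $x\in K$, $P^n\1_K(x)>0$ for all sufficiently large $n$.
\end{itemize}
Then there exist $\theta_0>0$, a probability measure $\pi$, a function $h$ with $0\leq h\leq C\varphi_1$, $\inf_Kh>0$ and $\pi(h)=1$, and $\beta\in(0,1)$, such that
\[
\left|\theta_0^{-n}P^nf(x)-h(x)\pi(f)\right|\leq C\beta^n\varphi_1(x)\qquad\text{for all }x\in D,\ n\geq0\text{ and }|f|\leq\varphi_1 .
\]
\end{theorem}

\begin{thebibliography}{BGNW26}

\bibitem[Asm03]{Asm03} S. Asmussen. \emph{Applied Probability and Queues}. Second edition, Springer, 2003.

\bibitem[BCOV21]{BCOV} M. Bena\"im, N. Champagnat, W. O\c{c}afrain and D. Villemonais. Degenerate processes killed at the boundary of a domain. arXiv:2103.08534.

\bibitem[Ber97]{Ber97} J. Bertoin. Exponential decay and ergodicity of completely asymmetric L\'evy processes in a finite interval. \emph{Ann. Appl. Probab.} 7, 1997.

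\bibitem[BGNW26]{BGNW26} T. Batisse, A. Guillin, B. Nectoux and L. Wu. On some topological and spectral properties of kinetic Langevin processes driven by L\'evy noises. arXiv:2604.05598.

\bibitem[Bre71]{Bre71} J. Bretagnolle. R\'esultats de Kesten sur les processus \`a accroissements ind\'ependants. \emph{S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. 191, 1971.

\bibitem[BW18]{BW18} J. Bertoin and A. R. Watson. A probabilistic approach to spectral analysis of growth-fragmentation equations. \emph{J. Funct. Anal.} 274, 2018.

\bibitem[CF22]{CF22} B. Cloez and C. Fritsch. Quasi-stationary behavior for an hybrid model of chemostat: the Crump-Young model. arXiv:2205.05318.

\bibitem[CG20]{CG20} B. Cloez and P. Gabriel. On an irreducibility type condition for the ergodicity of nonconservative semigroups. \emph{C. R. Math.} 358, 2020.

\bibitem[Cov13]{Cov13} J. Coville. Singular measure as principal eigenfunction of some nonlocal operators. \emph{Appl. Math. Lett.} 26, 2013.

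\bibitem[CV23]{CV23} N. Champagnat and D. Villemonais. General criteria for the study of quasi-stationarity. \emph{Electron. J. Probab.} 28, 2023.

\bibitem[GNW24]{GNW24} A. Guillin, B. Nectoux and L. Wu. Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems. \emph{J. Eur. Math. Soc.} 26, 2024.

\bibitem[Kes63]{Kes63} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4, 1963.

\bibitem[Kes69]{Kes69} H. Kesten. Hitting probabilities of single points for processes with stationary independent increments. \emph{Mem. Amer. Math. Soc.} 93, 1969.

\bibitem[KS14]{KS14} M. Kolb and M. Savov. Exponential ergodicity of killed L\'evy processes in a finite interval. \emph{Electron. Commun. Probab.} 19, 2014.

\bibitem[Lam00]{Lam00} A. Lambert. Completely asymmetric L\'evy processes confined in a finite interval. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36, 2000.

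\bibitem[NY23]{NY} K. Noba and K. Yamato. Analytic property of generalized scale functions for standard processes with no negative jumps and its application to quasi-stationary distributions. Preprint, 2023.

\bibitem[Sat99]{Sat99} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem[Str88]{Str88} M. Struwe. The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math.} 160, 1988.

\bibitem[SW26]{SW26} R. J. Samanta and A. R. Watson. Long-term behaviour of refracted L\'evy processes in a half-line. arXiv:2609.29326.

\bibitem[Tou22]{Tou22} O. Tough. $L^\infty$-convergence to a quasi-stationary distribution. arXiv:2210.13581.

\bibitem[Vel19]{Vel19} A. Velleret. Exponential quasi-ergodicity for processes with discontinuous trajectories. arXiv:1902.01441.

\bibitem[Yam22]{Yam22} K. Yamato. Existence of quasi-stationary distributions for spectrally positive L\'evy processes on the half-line. arXiv:2208.11734.

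\end{thebibliography}

\end{document}
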